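\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bI}{{\mathbf I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The possible degrees of antipodal spherical designs with few angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Sd$, $d\geq3$, be an antipodal $s$-distance set with strength $t\geq 2s-3$. Such sets give the line packings that attain Levenshtein's bounds. The cases $s=3$ and $s=4$ are the real equiangular tight frames and the Levenstein-equality packings, and each contains infinite families. We determine all values of $s$ that occur: they are $1,2,3,4$ and $6$. In particular, no system of lines with two angles, neither of them a right angle, forms a spherical $7$-design. For $s=6$ we show that $d+6$ is a square times a divisor of $30$, and that $X$ is the set of minimal vectors of the Leech lattice unless $d+6$ is divisible by the fourth power of a prime. The proofs combine $p$-adic information on the inner products with global arguments, and do not use a computer.
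\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherical designs with few angles}
For a finite set $X\subset\Sd$ put $A(X):=\{\langle\vx,\vy\rangle:\vx,\vy\in X,\ \vx\neq\vy\}$. The number $s=|A(X)|$ is the degree of $X$, and $X$ is called an $s$-distance set. It is a spherical $t$-design if every polynomial of degree at most $t$ has the same mean on $X$ as on $\Sd$. The largest such $t$ is the strength of $X$.

Suppose that $X=-X$. Then the strength is odd and $t\leq2s-1$, with equality exactly for the tight designs \cite{DGS}. The next possible value is $t=2s-3$. In both cases $X$ carries a $Q$-polynomial association scheme \cite{DGS,BB}. Regular polygons give examples of every degree when $d=2$. We study the other dimensions.

\medskip\noindent{\bf Problem.} {\it For which $s$ is there an antipodal $s$-distance set with strength $t\geq2s-3$ in some dimension $d\geq3$?}

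\subsection{The optimal line packing problem}
An antipodal set is the same thing as a set of lines through the origin. Levenshtein \cite{Lev} found an infinite sequence of lower bounds for the coherence of a set of lines. The sets with $t\geq2s-3$ are the ones that attain these bounds, and they are universally optimal in real projective space \cite{CK}.

For $s=3$ the bound is the Welch bound, and the extremal sets are the real equiangular tight frames (ETFs). For $s=4$ they are the Levenstein-equality packings of \cite{XXY}. These include complete systems of real mutually unbiased bases and a second infinite family due to Ganzhinov \cite{Gan}. For $s\geq5$ and $d\geq3$ the only known example is the set of minimal vectors of the Leech lattice, which has $s=6$. The problem thus asks which of Levenshtein's bounds can be attained at all.

\subsection{Related work}
Bannai and Damerell \cite{BD1,BD2} treated the case $t=2s-1$. They proved that for $d\geq3$ a tight design of odd strength has $t\in\{1,3,5,7,11\}$, and that $t=11$ forces $d=24$. The design in dimension $24$ is unique \cite{BS}. Arithmetic restrictions on tight $5$- and $7$-designs are given in \cite{BMV,NV,Xu}. The size and the inner products of a tight design are determined by $d$ and $s$. When $t=2s-3$ the size is a second free parameter, and this is the main difficulty.

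Nozaki and Suda \cite{NS} bounded $|X|$ in terms of $d$, $s$ and $t$. Xu, Xu and Yu \cite{XXY}, whose paper is our starting point, improved the known bounds for even $s\in[\frac{t+5}2,t+1]$. On the line $t=2s-3$ they treated $s=3$ and $s=4$, using the integrality of the reciprocal of the coherence. For the larger even values of $s$ on this line, their Table~1 records only the bounds of \cite{DGS,NS}.

\subsection{Our contributions}

\subsubsection{The general case}
Our main result answers the problem.

\begin{theorem}\label{main}
Let $d\geq3$, and let $X\subset\Sd$ be an antipodal $s$-distance set with strength $t\geq2s-3$. Then
\[
s\in\{1,2,3,4,6\}.
\]
\end{theorem}

All five values occur: take an antipodal pair, a cross-polytope, the icosahedron, the roots of $E_8$ and the minimal vectors of the Leech lattice. So the list of degrees that Bannai and Damerell found for tight designs remains complete for the much larger class $t\geq2s-3$. We do not use their theorem. Theorem~\ref{main} is the union of the next two results, which have quite different proofs.

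\subsubsection{The case $s=5$}
This is the first case after the two studied in \cite{XXY}.

\begin{theorem}\label{five}
For $d\geq3$ there is no spherical $7$-design $X=-X\subset\Sd$ with $A(X)=\{-1,\pm\alpha,\pm\beta\}$ and $0<\alpha<\beta<1$.
\end{theorem}

For the proof we exhibit a rational function of $d$, $\alpha$ and $\beta$ whose value lies strictly between $0$ and $1$. Counting points of $X$ relative to two or three fixed points shows, one prime at a time, that this value is an integer.

\subsubsection{The case $s\geq7$}

\begin{theorem}\label{seven}
For $d\geq3$ and $s\geq7$ there is no antipodal $s$-distance set in $\Sd$ with strength $t\geq2s-3$.
\end{theorem}

A $2$-adic argument reduces this to $s\in\{7,8\}$. In these two cases the counting conditions force $d$ to satisfy a quartic Diophantine equation, which we solve with a theorem of Luca and Walsh \cite{LW}.

\subsubsection{The case $s=6$}

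\begin{theorem}\label{six}
Let $d\geq3$, and let $X\subset\Sd$ be an antipodal $6$-distance set with strength $t\geq9$. Then $d+6=cm^2$ with integers $c\mid30$ and $m$. If $d+6$ is not divisible by the fourth power of a prime, then $d=24$ and $X$ is isometric to the set of normalized minimal vectors of the Leech lattice.
\end{theorem}

\begin{remark}
We have not been able to remove the hypothesis on fourth powers, so the uniqueness of the Leech configuration for $s=6$ is not proved in full. We make no claim about existence for $s=3$ and $s=4$.
\end{remark}

Table~\ref{tab} shows the resulting picture for strength exactly $2s-3$.

\begin{table}[h]
\caption{Antipodal $s$-distance sets in $\Sd$ with strength $t=2s-3$, $d\geq3$}\label{tab}
\begin{tabular}{c|l}
$s$ and $t$ & Existence\\ \hline
$s=3,\ t=3$ & infinite families (real ETFs)\\
$s=4,\ t=5$ & infinite families (Levenstein-equality packings)\\
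$s=5,\ t=7$ & none (Theorem \ref{five})\\
$s=6,\ t=9$ & none unless $d+6=cm^2p^4$ with $c\mid30$, $p$ prime (Theorem \ref{six})\\
$s\geq7$ & none (Theorem \ref{seven})
\end{tabular}
\end{table}

Several of our tools have a history. Newton polygons were applied to tight designs in \cite{BD1,BD2}. Lemma~\ref{integral}(i) is an integrality condition of Larman--Rogers--Seidel type \cite{LRS,Noz}. Rationality of the inner products for $t\geq2s-2$ is studied in \cite{BNS}. Triple intersection numbers were used against tight orthogonal arrays in \cite{GSV}. The search for a small quantity that must be an integer is the idea of Runge's method; for related arguments on designs see \cite{Xiang,BBXYZ}.

\subsection{Organization}
Section~\ref{prelim} contains the algebraic and arithmetic preliminaries. Theorem~\ref{five} is proved in Section~\ref{sfive}. Section~\ref{dyadic} locates the inner products $2$-adically, and Section~\ref{sseven} completes the proof of Theorem~\ref{seven}. Theorem~\ref{six} is proved in Section~\ref{ssix}.

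\section{Preliminaries}\label{prelim}

\subsection{Notations}
From now on $d\geq3$, $s\geq5$, and $X\subset\Sd$ is an antipodal $s$-distance set and a $(2s-3)$-design. Let $\Phi$ contain one point of each antipodal pair, and put
\[
N:=|\Phi|,\quad n:=s-2,\quad E:=d+2n-2,\quad \gamma:=\tfrac{d+1}2,\quad D_j:=d(d+2)\cdots(d+2j-2).
\]
Let $\mu$ be the normalized measure on $\Sd$. The sum over $\Phi$ of an even polynomial of degree at most $2n$ is $N$ times its integral. Integrals are computed from
\begin{equation}\label{wick}
\int\prod_{i=1}^{2j}\langle\vx_i,\vz\rangle\,d\mu(\vz)=\frac1{D_j}\sum\prod_{\{a,b\}}\langle\vx_a,\vx_b\rangle,
\end{equation}
where the sum is over the partitions of $\{1,\dots,2j\}$ into pairs $\{a,b\}$.

The set $T:=A(X)\setminus\{-1\}$ is symmetric. Write $|T|=n+1=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $\alpha_1,\dots,\alpha_r$ be the positive elements of $T$, in any order, and put
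\[
x_i:=\alpha_i^2,\qquad P_i:=1/x_i,\qquad g(x):=\prod_{i=1}^r(x-x_i)=\sum_{j=0}^r(-1)^j\sigma_jx^{r-j}.
\]
We call the $x_i$ the \emph{roots}. We write $v=v_p$ for the $p$-adic valuation. Note that $v(2)$ is $1$ for $p=2$ and $0$ otherwise; this lets us treat several primes at once.

\subsection{The annihilator polynomial}
Summing $u^{2\varepsilon}g(u^2)$, with $u=\langle\vx,\vz\rangle$, over $\vz\in\Phi$ gives
\begin{equation}\label{size}
N\int u^{2\varepsilon}g(u^2)\,d\mu=g(1)>0 .
\end{equation}

\begin{lemma}\label{coeff}
There is a number $\eta\neq0$ such that
\[
\sigma_j=(1-j\eta)a_j,\qquad a_j:=\binom rj\prod_{i=0}^{j-1}\frac{2r+2\varepsilon-1-2i}{E-2i}.
\]
\end{lemma}

\begin{proof}
Let $F(u)=u^\varepsilon g(u^2)$. If $\deg q\leq n-2$, then $(1-u^2)F(u)q(u)$ has degree at most $2n+1$ and vanishes at all inner products of $X$, so its integral is zero. Hence $F=C_{n+1}+\theta C_{n-1}$ for some $\theta$, where $C_k$ is the monic Gegenbauer polynomial for dimension $d+2$. The coefficient of $u^{k-2j}$ in $C_k$ is
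\[
(-1)^j\binom k{2j}\frac{(2j-1)!!}{(d+2k-2)(d+2k-4)\cdots(d+2k-2j)}.
\]
Therefore $\sigma_j/a_j=1-\frac{2j}{E+2}-\frac{2jE\theta}{n(n+1)}$. If $\eta=0$, then $F$ is the Gegenbauer polynomial of degree $n+1$ for dimension $d$, and the integral in \eqref{size} vanishes. This is impossible.
\end{proof}

The first part of the next lemma is a Stieltjes relation, of a kind familiar for quasi-orthogonal polynomials.

\begin{lemma}\label{stieltjes}
\begin{enumerate}[{\rm(i)}]
\item There is $\xi\in\Q(\eta)\cup\{\infty\}$, not a root, such that for every $i$
\begin{equation}\label{S}
\sum_{j\neq i}\frac2{x_i-x_j}+B(x_i)=\frac1{x_i-\xi},\qquad B(x):=\frac{\varepsilon+1/2}x+\frac\gamma{x-1}.
\end{equation}
\item The coefficient of $y^i$ in $g(1+y)$ is $\binom ri\,t_i\,(r-1+\varepsilon+d/2)_i/(\gamma)_i$, where $t_i$ is an affine function of $i$ and $(c)_i=c(c+1)\cdots(c+i-1)$.
\end{enumerate}
\end{lemma}

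\begin{proof}
Put $b=\varepsilon+d/2$, $c=\varepsilon+1/2$ and $\lambda=r(r-1+b)$. The polynomial $U=\sum(-1)^ja_jx^{r-j}$ satisfies $x(x-1)U''+(bx-c)U'=\lambda U$. By Lemma~\ref{coeff}, $g=\eta h$ with $h=xU'-\kappa U$ and $\kappa=r-1/\eta$. The differential equation becomes
\[
x(x-1)h'+\big((\kappa+b-1)x+1-c-\kappa\big)h+LU=0,
\]
where $L=(\kappa^2+(b-1)\kappa-\lambda)x-\kappa(\kappa-1+c)$. At a root of $h$ we have $LU=-x(x-1)h'\neq0$ and $xU'=\kappa U$. Differentiating the equation and substituting these values gives $h''/h'+B=L'/L$ at the roots. This is (i), with $\xi$ the zero of $L$.

If $U(1+y)=\sum U_iy^i$, then $(i+1)(\gamma-1+i)U_{i+1}=(r-i)(r-1+b+i)U_i$. So the coefficient of $y^i$ in $h(1+y)$ is
\[
(i+1)U_{i+1}+(i-\kappa)U_i=\frac{U_i}{\gamma-1+i}\big[(r-i)(r-1+b+i)+(i-\kappa)(\gamma-1+i)\big].
\]
The bracket is affine in $i$, and (ii) follows.
\end{proof}

For $r=2$ we write $P,Q$ for $P_1,P_2$, and put
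\[
S:=P+Q,\qquad\Delta:=P-Q,\qquad K:=(P-1)(Q-1).
\]
Eliminating $\eta$ in Lemma~\ref{coeff} and evaluating \eqref{size} gives the following identities. For $s=5$, with $E=d+4$, $Z:=S-d-2$, $M:=Z-3$ and $\ell:=Z-d-2$,
\begin{equation}\label{id5}
3PQ=EZ,\qquad 3K=(d+1)M,\qquad N=D_2K/(2\ell).
\end{equation}
For $s=6$, with $E=d+6$, $Z:=3S-d-4$, $M:=Z-5$ and $\ell:=Z-d-4$,
\begin{equation}\label{id6}
15PQ=EZ,\qquad 15K=(d+1)M,\qquad N=D_3K/(2\ell).
\end{equation}
In both cases $K$, $M$, $Z$ and $\ell$ are positive.

\subsection{Rationality and integrality}
For a function $f$ let $f[\Phi]$ be the matrix $(f(\langle\vx,\vy\rangle))_{\vx,\vy\in\Phi}$. Let $h_j$ be the dimension of the space of harmonic forms of degree $j$; it is strictly increasing in $j$. Let $G_j$ be the Gegenbauer polynomial for dimension $d$ with $G_j(1)=h_j$. Its leading coefficient is $D_j/j!$.

Fix a parity. By the design property, the matrices $\bE_j:=G_j[\Phi]/N$ with $j\leq n$ of this parity are orthogonal idempotents of ranks $h_j$; see \cite[Corollary 2.1]{XXY}. The idempotent $\bE':=\bI-\sum\bE_j$ is nonzero, because no nonzero polynomial of degree at most $n$ vanishes on $T$. Its rank is $N-N_0$ for the parity of $n$ and $N-N_1$ for the other parity, where
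\[
N_0:=\binom{d+n-1}n,\qquad N_1:=\binom{d+n-2}{n-1}.
\]
In particular $N>N_0$. Counting dimensions shows that the $\bE_j$ and $\bE'$ form a basis of the space of all $f[\Phi]$ with $f$ of the given parity. So this space is an algebra, and they are its primitive idempotents.

\begin{lemma}\label{rational}
$T\subset\Q$.
\end{lemma}

\begin{proof}
Both algebras have bases of integer matrices. Hence an automorphism $\tau$ of $\mathbb C$, applied entrywise, permutes their primitive idempotents and preserves ranks. Suppose that $\tau(\alpha)\neq\alpha$ for some $\alpha\in T$. Then $\tau$ maps $\bE_1$ to the odd $\bE'$, which therefore has rank $d$. Since $N-N_1>\binom{d+n-2}n\geq\binom{d+1}3>d$, the integer $n$ is odd and $N=N_0+d$. Then $N-N_1\geq d+\binom{d+1}3>h_2$. So $\tau$ fixes $\bE_2$, $\bE_3$ and, if $n\geq5$, also $\bE_5$. The first gives $\tau(\alpha)=-\alpha$, and the others give $G_3(\alpha)=0$ and, if $n\geq5$, $G_5(\alpha)=0$.

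By the three-term recurrence, $G_3$ and $G_5$ have no common nonzero root. So $n=3$ and, say, $Q=(d+2)/3$. Then \eqref{id5} gives $P=(d+2)(d+4)/3$ and $\ell=(d-1)(d+2)/3$. Hence $N-N_0=N_0(d-1)/\ell=d(d+1)/2\neq d$, a contradiction.
\end{proof}

Thus every root is the square of a rational number. For $a\equiv b\pmod2$ put
\[
W_{a,b}(u):=\sum_{k\equiv a\ (2)}\binom ak\binom bk k!\,(a-k-1)!!\,(b-k-1)!!\,u^k .
\]

\begin{lemma}\label{integral}
Let $f=\sum f_au^a\in\Q[u]$ be even or odd, of degree $j\leq n$, and $p$-integral on $T$. Then the following numbers are $p$-integral:
\begin{enumerate}[{\rm(i)}]
\item $f(1)$;
\item $j!\,Nf_j/D_j$;
\item $N\sum_{a,b}f_af_b\,W_{a,b}(\alpha)/D_{(a+b)/2}$, for every $\alpha\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $f[\Phi]-f(1)\bI$ has $p$-integral entries. Its eigenvalue on $\bE'$ is $-f(1)$, and its eigenvalue on $\bE_j$ is $j!Nf_j/D_j-f(1)$. These are rational, hence $p$-integral. By \eqref{wick}, the number in (iii) equals $\sum_{\vz\in\Phi}f(\langle\vx,\vz\rangle)f(\langle\vy,\vz\rangle)$ for $\vx,\vy\in X$ with $\langle\vx,\vy\rangle=\alpha$.
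\end{proof}

Applying (i) to Lagrange polynomials gives the following.

\begin{corollary}\label{LRS}
The numbers $K_i:=\alpha_i^{-1}\prod_{j\neq i}\frac{1-x_j}{x_i-x_j}$ are integers. If $\varepsilon=0$, so are the $\alpha_iK_i$. If $\varepsilon=1$, so is $\prod_i(P_i-1)$.
\end{corollary}

For $r=2$ the polynomial $P^{3/2}u(1-Qu^2)/\Delta$ is integral on $T$. Part (iii) at $\alpha=Q^{-1/2}$ gives
\begin{equation}\label{I1}
\frac N{D_3}\cdot\frac{P^3(d+4-3Q)(d+2-3Q)}{\Delta^2\sqrt Q}\in\Z .
\end{equation}

\section{Proof of Theorem \ref{five}}\label{sfive}

Let $s=5$, with the notation of \eqref{id5}. We need one condition that involves three points.

\begin{lemma}\label{three}
If $v(P)=v(Q)=0$ and $\delta:=v(\Delta)>0$, then $v(P-1)\geq\delta$, $v(Q-1)\geq\delta$ and
\[
v(K)\geq3\delta+v(\ell E)-3v(2).
\]
\end{lemma}

\begin{proof}
The first two inequalities follow from Corollary~\ref{LRS}. By \eqref{id5}, $v(E)\leq v(3)$. For $p=2$ we have $\delta\geq3$. Put $q=p$ for odd $p$ and $q=4$ for $p=2$. All inner products of $X$ are congruent to $\pm1$ modulo $q$.

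For $\vx_1,\vx_2,\vx_3\in X$ put $u_{ij}=\langle\vx_i,\vx_j\rangle$ and $\tau=u_{12}u_{13}u_{23}$. Some triple has $\tau\equiv-1\pmod q$. Otherwise we could choose $\Phi$ with all inner products congruent to $1$. Then $\Phi$ would have at most two distances, and $N\leq d(d+3)/2<N_0$ by \cite[Theorem 4.8]{DGS}.

The polynomial $f=(u^2-x_1)/(x_2-x_1)$ is integral on $T\cup\{\pm1\}$. Hence $\sum_{\vz\in\Phi}\prod_{i=1}^3f(\langle\vx_i,\vz\rangle)$ is an integer. Subtracting it from the same sum for the triple $(\vx_1,\vx_1,\vx_1)$ and using \eqref{wick}, we get
\[
\frac N{D_3(x_2-x_1)^3}\Big(2(1-Ex_1)\sum_{i<j}(1-u_{ij}^2)+8(1-\tau)\Big)\in\Z .
\]
If $\tau\equiv-1\pmod q$, the bracket has valuation $4v(2)$. Since $N/D_3=K/(2\ell E)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Consider the positive rational number
\[
R:=\frac{(d+1)^3M^4Z^6}{E^2\Delta^{12}}.
\]
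We show that $256R<1$ and that $256R$ is an integer.

By \eqref{id5}, $\Delta^2=(Z+d+2)^2-\frac43EZ>Z^2+(d+2)^2$. Put $z=(d+2)^2/Z^2$ and $y=d+1$. Since $M<Z$,
\[
R<\frac z{(1+z)^6}\cdot\frac{y^3}{(y+1)^2(y+3)^2}<\frac{5^5}{6^6}\cdot\frac1{y+8+22/y}\leq\frac{5^5}{6^6(8+2\sqrt{22})}<\frac1{256}.
\]

It remains to prove $v(R)\geq-8v(2)$ for every prime $p$. Put $a=v(P)$ and $b=v(Q)$. Both are even, and by symmetry we may assume $a\leq b$. By Corollary~\ref{LRS}, $L:=P(Q-1)/\Delta$ and $\sqrt P\,L$ are integers. If $a\geq0$, then $Z$, $M$ and $\ell$ are $p$-integral.

\smallskip\noindent\emph{Case 1: $a<0$.} The integrality of $L$ gives $b\geq0$. That of $\sqrt P\,L$ then gives $v(Q-1)>0$. So $v(\Delta)=v(Z)=v(M)=a$. By \eqref{id5}, $v(E)=v(3)\leq v(d+1)$. Hence $v(R)\geq-2a>0$.

\smallskip\noindent\emph{Case 2: $a=b=0$.} Let $\delta=v(\Delta)$. If $\delta=0$, then $p\geq5$ and $v(E)=0$, so $v(R)\geq0$. Let $\delta>0$. The numbers $d+1$ and $M$ have sum $S-4\equiv-2\pmod{p^\delta}$ and product $3K\equiv0\pmod{p^{2\delta}}$. So one of them has valuation $v(2)$. Note that $\ell=(S-2)-2(d+1)$.

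If $v(d+1)=v(2)$, then $v(\ell)=2v(2)$. Lemma~\ref{three} gives $v(M)\geq3\delta+v(E)-2v(2)$, and so $v(R)\geq-5v(2)$.

If $v(M)=v(2)$, then $v(\ell)\geq\delta$. Lemma~\ref{three} gives $v(d+1)\geq4\delta+v(E)-4v(2)$, and so $v(R)\geq-8v(2)$.

\smallskip\noindent\emph{Case 3: $a=0<b$.} Here $v(\Delta)=0$, so we may assume $p\mid E$. We have $E+Z=S+2$ and $v(EZ)=b+v(3)$. For $p=3$ this gives $3\mid Z$, and for $p=2$ it gives $v(E)=b$. So $v(E)\leq b$ for all $p$. Since $E-3Q=E(d+2-Q)/P$, condition \eqref{I1} reads
\[
\frac{KP^2(d+2-Q)(d+2-3Q)}{2\ell\Delta^2\sqrt Q}\in\Z .
\]
Both $d+2-Q$ and $d+2-3Q$ have valuation $v(2)$. Hence $v(K)\geq b/2-v(2)$. If $p=3$ and $v(E)=1$, then $v(R)>0$ because $3\mid Z$. Otherwise $v(d+1)=v(E-3)=v(3)$, so $v(M)=v(K)$ and $v(R)\geq4v(K)-2b\geq-4v(2)$.

\smallskip\noindent\emph{Case 4: $a>0$.} The integrality of $L$ gives $v(\Delta)=a$. Since $E+Z=S+2$ and $v(EZ)=a+b+v(3)$, one of $E$ and $Z$ has valuation $v(2)$. If it is $E$, then $v(R)\geq6(b-a)-8v(2)$, as required.

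Suppose that it is $Z$. Then $\ell=S+4-2E$ has $v(\ell)\geq2v(2)$. Lemma~\ref{integral}(ii), applied to $P^{3/2}u(1-Qu^2)/\Delta$, shows that $KZ\sqrt P/(\ell\Delta)$ is an integer. But its valuation is at most $-a/2$, so this does not happen.
\end{proof}

\section{The roots at the prime $2$}\label{dyadic}

In this section $r\geq3$, $v=v_2$, and $|\cdot|$ is the $2$-adic absolute value. The roots are squares. So their valuations are even, and two roots of equal valuation have ratio $1$ modulo $8$. We call a root $x$ \emph{large}, a \emph{unit} or \emph{small} according as $|x|>1$, $|x|=1$ or $|x|<1$.

Put $\rho(x):=\min(|x|,|x-1|)$. The \emph{shell} of $x$ is $\{y\in\Q_2:|y-x|<\rho(x)\}$. For a large or small root this is the circle $|y|=|x|$. For a unit root it is the circle $|y-1|=|x-1|$, and we call $v(x-1)\geq3$ its \emph{depth}. The function $B$ in \eqref{S} satisfies $|B(x)|\leq2/\rho(x)$ at every root. Equality holds if $x$ is small, if $x$ is a unit and $d$ is even, and if $x$ is large and $d$ is odd.

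Two roots at distance $\delta$ are \emph{twins} if no other root is within distance $\delta$ of them. Three points of $\Q_2$ are never mutually equidistant. So every disc that contains at least two roots contains twins.

\begin{lemma}\label{clusters}
Let $x_i$ be a root and $\rho=\rho(x_i)$.
\begin{enumerate}[{\rm(i)}]
\item If $x_i,x_j$ are twins at distance $\delta\leq\rho/4$, then $|x_i-\xi|=|x_j-\xi|=2\delta$.
\item If $\xi$ is not in the shell of $x_i$, then all other roots are at distance at least $\rho/2$ from $x_i$, and $|B(x_i)|\leq1/\rho$.
\item The shell of a large or small root contains at most two roots. If $d$ is odd and $x_i$ is a unit, the disc of radius $\rho/4$ about $x_i$ contains at most two roots.
\item The deepest shell of unit roots contains only one root. If the next one contains $l$ roots, the two depths differ by at least $l-1$. If there is no unit root, there is no small root.
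\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtract the equations \eqref{S} for $i$ and $j$, and divide by $x_j-x_i$:
\[
\frac{-4}{(x_i-x_j)^2}+\sum_{k\neq i,j}\frac2{(x_i-x_k)(x_j-x_k)}+\frac{\varepsilon+1/2}{x_ix_j}+\frac\gamma{(x_i-1)(x_j-1)}=\frac1{(x_i-\xi)(x_j-\xi)}.
\]
The first term has absolute value $1/(4\delta^2)$, and the other terms on the left at most $1/(8\delta^2)$. So $|x_i-\xi||x_j-\xi|=4\delta^2$, which gives (i).

(ii) The first claim follows from (i). All terms of \eqref{S} other than $B(x_i)$ then have absolute value at most $1/\rho$.

(iii) Let $\mathcal D$ be the disc about $x_i$ of radius $\rho/8$ in the first case and $\rho/4$ in the second. In the first case $\mathcal D$ contains all roots of the shell. Suppose that $\mathcal D$ contains three roots. Then it contains twins whose distance is at most half its radius, so $\xi\in\mathcal D$ by (i).

Put $y_k=x_k-\xi$. For $x_k\in\mathcal D$ we have
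\begin{equation}\label{centred}
\sum_{j\neq k}\frac{2y_k}{y_k-y_j}+y_kB(x_k)=1,\qquad|y_kB(x_k)|<1 .
\end{equation}
So $|y_k-y_j|<|y_k|$ for some $j$. Together with (i), this shows that the roots in $\mathcal D$ lie in pairs on circles $|y|=c$, one pair on each circle, with $|y_k-y_j|=c/2$. Hence $|y_k+y_j|\leq c/4$. For such a pair and $|z|\geq2c$,
\[
\Big|\frac{y_k}{y_k-z}+\frac{y_j}{y_j-z}\Big|\leq\frac c{4|z|}.
\]
Sum \eqref{centred} over the four roots on the two innermost circles. The terms among these four add up to $12$. By the last estimate, each other root and each of the two poles of $B$ contributes a multiple of $16$. So $12\equiv4\pmod{16}$, which is false.

(iv) We use $K_i\in\Z$. Let $x_i$ be a unit. The factor $(1-x_j)/(x_i-x_j)$ has negative valuation if $x_j$ is in the same shell. Its valuation is the difference of the depths if $x_j$ is a deeper unit, and $0$ otherwise. This gives the first two claims. If $x_i$ is small and there is no unit root, then $v(K_i)\leq-v(\alpha_i)<0$.
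\end{proof}

\begin{lemma}\label{dodd}
If $d$ is odd, then $r=3$.
\end{lemma}

\begin{proof}
Suppose first that some root is not a unit. By Lemma~\ref{clusters}(ii) and (iii), all such roots lie in one shell, which contains $\xi$, and there are at most two of them. For a unit root, multiplying \eqref{S} by $x_i-1$ gives
\[
\gamma+\sum_{j\neq i}\frac{2(x_i-1)}{x_i-x_j}\equiv0\pmod4 .
\]
For the deepest root the sum is $0$ modulo $4$. For a root in the next shell it would be $2$ modulo $4$ if the root is alone there, and odd otherwise, by Lemma~\ref{clusters}(ii). So there is at most one unit root, and $r\leq3$.

Now suppose that all roots are units and $r\geq4$. Let $b_i$ be the valuation of the coefficient of $y^i$ in $g(1+y)$, and put $\beta_i=b_{i-1}-b_i$. By Lemma~\ref{stieltjes}(ii),
\begin{equation}\label{beta}
\beta_i=1+v(\gamma+i-1)+v(i)-v(r-i+1)+v(t_{i-1})-v(t_i).
\end{equation}
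If $t_i=0$, we read $\beta_i+\beta_{i+1}$ as $b_{i-1}-b_{i+1}$.

Order the shells that contain roots by decreasing depth. Consider one of depth $m$, with $l$ roots, preceded by $i-1$ roots; we say that it starts at $i$. By Lemma~\ref{clusters}(iii), $l\leq4$. Up to a constant factor, $g(1+2^mz)$ is congruent to $z^{i-1}(1+z)^l$ modulo $2$. If $l=4$, the factor belonging to the shell is $(z^2-1)^2$ modulo $4$, so the coefficient of $z^{i+1}$ is $2$ modulo $4$. Since $m\geq3$, we obtain:
\begin{itemize}
\item if $l$ is odd, then $\beta_i=\dots=\beta_{i+l-1}=m\geq3$;
\item if $l$ is even, then $\beta_{i+1}\geq3$ and $\beta_i+\beta_{i+1}\geq5$; if $l=4$, also $\beta_{i+2}+\beta_{i+3}\geq5$.
\end{itemize}
The first shell has one root, so $\beta_1\geq4$. According to the parity of the number of roots in the second shell, one of the following holds:
\begin{align}
&\beta_2\geq3,\quad\text{and}\quad\beta_3\geq3\ \text{ or }\ \beta_3+\beta_4\geq5;\label{oddshell}\\
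&\beta_1\geq5,\quad\beta_3\geq3,\quad\beta_2+\beta_3\geq5,\quad\text{and}\quad\beta_4\geq3\ \text{ or }\ \beta_4+\beta_5\geq5.\label{evenshell}
\end{align}
Here $\beta_1\geq5$ holds because either there is a third shell or Lemma~\ref{clusters}(iv) applies with $l=4$. We compare these conditions with \eqref{beta}, using that $(r-i)(r-i+1)$ is even.

\smallskip\noindent\emph{Case 1: $v(t_0)\geq v(t_1)+3$.} Then $v(t_i)=v(t_1)+v(i)$ for $1\leq i\leq5$. So $\beta_i=1+v(\gamma+i-1)+v(i-1)-v(r-i+1)$ for $2\leq i\leq5$. In \eqref{oddshell} we get $4\mid\gamma+1$, whence $\beta_3\leq2$ and $\beta_3+\beta_4\leq3$. In \eqref{evenshell}, $\beta_3\geq3$ makes $\gamma$ even, and $\beta_2+\beta_3\geq5$ then gives $8\mid\gamma+2$. Hence $\beta_4\leq1$ and $\beta_4+\beta_5\leq4$. Both outcomes are contradictions.

\smallskip\noindent\emph{Case 2: $v(t_0)\leq v(t_1)+2$.} Then $v(\gamma)\geq\beta_1-3\geq1$. In \eqref{oddshell} we get $v(t_1)>v(t_2)$. As $t_i$ is affine in $i$, this forces $v(t_0)=v(t_2)=v(t_4)<v(t_3)$. Now $\beta_1\geq4$ gives $v(\gamma)\geq4$, whence $\beta_3\leq1$ and $\beta_3+\beta_4\leq4$. In \eqref{evenshell} we have $4\mid\gamma$, so $\beta_3\geq3$ gives $v(t_2)>v(t_3)$. Then $v(t_1)=v(t_3)$ and $\beta_2+\beta_3\leq3$. Again both outcomes are contradictions.
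\end{proof}

Number the roots so that $m_i:=-v(x_i)$ is nonincreasing.

\begin{lemma}\label{deven}
If $d$ is even, then $r=3$ and one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $v(E)=1$ and $m_1\geq m_2>m_3>0$;
\item $s=8$, $m_1\geq4$, $m_2=2$, $m_3=0$ and $v(E)=m_1+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{clusters}(ii) and (iv), at most one root is not large. If there is such a root, it is a unit and its shell contains $\xi$. A shell with more than one large root contains exactly two, which we call the \emph{pair}, and it also contains $\xi$. So a unit root and a pair cannot both occur. We call all other roots \emph{lone}. For a lone root, multiplying \eqref{S} by $x_i$ gives
\begin{equation}\label{lone}
\frac E2+3-2i+\frac\gamma{x_i-1}\equiv\frac{x_i}{x_i-\xi}\pmod8 .
\end{equation}
The term $\gamma/(x_i-1)$ has valuation $m_i-1\geq1$. So $|x_i|>|\xi|$ for all lone roots if $4\mid E$, and $|x_i|<|\xi|$ for all lone roots if $v(E)=1$. Call a lone root \emph{marked} if exactly one of the conditions $m_i=2$ and $|\xi/x_i|=2^{\pm1}$ holds. By \eqref{lone} modulo $4$, exactly one of any two consecutive lone roots is marked. Put $c_j=1-j\eta=\sigma_j/a_j$.

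Let $v(E)=1$. Then $|\xi|>1$, so all roots are large. If there is no pair, only the first and last roots can be marked. So $r=3$ and (a) holds. If there is a pair, it is $x_1,x_2$, and only the last root can be marked. So either (a) holds, or $r=4$ and $m_4=2$. In the latter case $v(\sigma_3/\sigma_2)=-m_3$ and $v(\sigma_4/\sigma_3)=-2$. By Lemma~\ref{coeff} this means $v(c_2)=v(c_3)+m_3$ and $v(c_4)=v(c_3)+v(E-6)$. Both are at least $v(c_3)+2$, which contradicts $c_2+c_4=2c_3$.

Let $4\mid E$. Only the last lone root can be marked, so there are at most two lone roots. If there is a pair, no lone root is marked. Then $r=3$ and $m_1>m_2=m_3$, and \eqref{lone} gives $8\mid E$. From $v(\sigma_2/\sigma_1)=1-m_2$ and $v(\sigma_3/\sigma_2)=-1-m_2$ we get $v(c_3)<v(c_2)\leq v(c_1)$. This contradicts $c_3=2c_2-c_1$.

So $r=3$, the roots $x_1,x_2$ are lone, $x_3$ and $\xi$ are units, and $m_2=2$. From $v(\sigma_2/\sigma_1)=-2$ we get $v(c_2)=v(c_1)-1$. As $2c_1-c_2=1$, this forces $v(c_1)=1$, and hence $v(E)=m_1+1\geq5$. Finally, \eqref{lone} for $i=2$ reads $-1+2(d+1)\equiv5\pmod8$. So $d\equiv2\pmod4$, and $4\mid E$ gives $s=8$.
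\end{proof}

\section{Proof of Theorem \ref{seven}}\label{sseven}

By Lemmas~\ref{dodd} and~\ref{deven} we have $r=3$, so $s\in\{7,8\}$. Put $w=9-15\eta$ if $s=7$ and $w=11-21\eta$ if $s=8$, and let $M=E-w$. Lemma~\ref{coeff} and \eqref{size} give
\begin{equation}\label{cubic}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c|c}
s&E&\sigma_1&\sigma_2&\sigma_3&N\\ \hline
7&d+8&\frac{w+6}E&\frac{3(2w-3)}{E(E-2)}&\frac{3(w-4)}{E(E-2)(E-4)}&\binom{d+3}4\frac M{9-w}\\
8&d+10&\frac{w+10}E&\frac{5(2w-1)}{E(E-2)}&\frac{15(w-4)}{E(E-2)(E-4)}&\binom{d+4}5\frac M{11-w}
\end{array}
\end{equation}
At each prime we number the roots so that $v(x_1)\leq v(x_2)\leq v(x_3)$. We call a positive integer \emph{smooth} if it has no prime factor greater than $7$.

\begin{lemma}\label{powers}
$E$ is a smooth number times a square, and $E-2$ is a smooth number times a fourth power.
\end{lemma}

\begin{proof}
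Let $p\geq11$ divide $E(E-2)$, and put $\nu=v(E(E-2))$. The numbers $D_1,D_2,D_3$ and the binomial coefficient in \eqref{cubic} are $p$-adic units, and $v(D_4),v(D_5)\leq\nu$. We read off the valuations of the roots from the Newton polygon of $g$.

We first show that $v(w)\geq0$. Suppose that $v(w)=-h<0$. Then $N$ is a unit.

If $p\mid E$, then $v(x_1)=-h-\nu$, while $x_2$, $x_3$ and $D_4$ are units. Apply Lemma~\ref{integral}(iii) to $f=u^3(1-P_1u^2)$ at $\alpha_1$. The term $(a,b)=(3,3)$ has valuation $3v(\alpha_1)<0$, and every other term has valuation at least $3v(\alpha_1)+h$. This is a contradiction.

If $p\mid E-2$, then $x_3$ is a unit, $v(x_1x_2)=-h-\nu$, $v(x_1+x_2)=-h$ and $v(x_2)=-\min(\nu,\frac{h+\nu}2)$. Take $f=u(1-P_1u^2)(1-P_2u^2)$, so that $v(f_3)=\nu$ and $v(f_5)=h+\nu$, and apply Lemma~\ref{integral}(iii) at $\alpha_2$. The term $(1,1)$ has valuation $v(\alpha_2)<0$, and every other term has valuation at least $v(\alpha_2)+\min(h,\nu)$. This is again a contradiction.

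So $v(w)\geq0$, and $p$ divides at most one of the three numerators of $\sigma_1,\sigma_2,\sigma_3$ in \eqref{cubic}. If $p\mid E$, then $\min_jv(\sigma_j)=-\nu$. This is the valuation of a product of roots, so $\nu$ is even.

Let $p\mid E-2$. If $p$ does not divide the numerator of $\sigma_2$, then $v(x_1)=v(x_2)=-\nu/2$, so $4\mid\nu$. Suppose that it does. Then $v(\sigma_3)=-\nu$ and all three roots have negative valuation. Moreover $N$ is a unit, because its last factor in \eqref{cubic} is congruent to $1/15$ or $1/7$. The polynomial $\alpha_3^{-1}u(1-P_1u^2)(1-P_2u^2)$ is $p$-integral on $T$, and its leading coefficient is $\alpha_3/\sigma_3$. Since $v(D_5)=\nu$, the number in Lemma~\ref{integral}(ii) has valuation $v(\alpha_3)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{nota}
Case {\rm(a)} of Lemma~\ref{deven} does not occur.
\end{lemma}

\begin{proof}
Here $v=v_2$. If $m_1>m_2$, then $v(\sigma_1)=-m_1$, so $v(w)=1-m_1\leq-5$. If $m_1=m_2$, then $v(\sigma_1)=1-m_1$, so $v(w)=2-m_1\leq-2$. In both cases \eqref{cubic} gives $v(\sigma_2/\sigma_3)=2$, that is, $m_3=2$. From $\sigma_2/\sigma_1$ we get $v(E-2)=m_2+1\geq5$ in the first case and $v(E-2)=m_2+2\geq6$ in the second.

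The number $\sigma_2/(4\sigma_3)=(P_1+P_2+P_3)/4$ is $5$ modulo $8$ if $m_1>m_2=4$, and $1$ modulo $8$ otherwise. By \eqref{cubic} it is congruent modulo $8$ to $-(1-\frac3{2w})$ for $s=7$, and to $5(1-\frac1{2w})$ for $s=8$. This leaves one possibility for each $s$.

For $s=7$ we must have $v(w)=-2$. So $m_1=m_2=4$ and $v(d+6)=6$, which give $v(N)=0$ and $v(D_5)=11$. The odd Lagrange polynomial of $\alpha_1$ has leading coefficient $1/(\alpha_1(x_1-x_2)(x_1-x_3))$, of valuation at most $7$. The number in Lemma~\ref{integral}(ii) then has valuation at most $3+7-11<0$.

For $s=8$ we must have $m:=m_1\geq6$, $m_2=4$ and $v(d+8)=5$. Then $v(N)=3$, and $D_2,\dots,D_6$ have valuations $4,6,7,12,13$. Apply Lemma~\ref{integral}(iii) at $\alpha_1$ to $f=P_3u^2(1-P_1u^2)(1-P_2u^2)$, whose coefficients have valuations $2$, $6$ and $6+m$. With $(a,b)$ and $(b,a)$ taken together, the terms have the following valuations:
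\[
\begin{array}{c|cccccc}
(a,b)&(2,2)&(2,4)&(2,6)&(4,4)&(4,6)&(6,6)\\ \hline
v&4-m&8-m&6&11-2m&7-m&6-m
\end{array}
\]
Since $m\geq6$ is even, the minimum is negative and is attained once. This is a contradiction.
\end{proof}

We use the following consequence of a theorem of Luca and Walsh.

\begin{lemma}[{\cite[Theorem 2]{LW}}]\label{LW}
Let $a,b$ be odd positive integers such that $ax^2-by^2=2$ is solvable in odd positive integers. Let $(x^{(1)},y^{(1)})$ be the smallest solution, so that all solutions are given by
\[
\frac{x^{(k)}\sqrt a+y^{(k)}\sqrt b}{\sqrt2}=\Big(\frac{x^{(1)}\sqrt a+y^{(1)}\sqrt b}{\sqrt2}\Big)^k,\qquad k=1,3,5,\dots
\]
If $y^{(k)}$ is a square, then $k\in\{1,3\}$ and $y^{(1)}$ is a square.
\end{lemma}

\begin{lemma}\label{dioph}
Let $J\geq3$ be odd. If $J$ is a smooth number times a square and $J-2$ is a smooth number times a fourth power, then $J\in\{3,5,7,9,27,245\}$.
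\end{lemma}

\begin{proof}
Write $J=ax^2$ and $J-2=by^2$, where $a,b$ are coprime divisors of $105$. Then $y$ is $m$ times a square for some $m\mid105$. We have $a-b\equiv2\pmod8$. The pairs $(a,b)=(35,1)$ and $(1,15)$ fail modulo $5$ and $3$, and four pairs remain. For each of them, the congruence $ax^2\equiv2\pmod m$ allows only $m=1$ and one prime $m=q$:
\[
\begin{array}{c|c|l}
(a,b)&q&y^{(1)},y^{(3)},y^{(5)},\dots\\ \hline
(3,1)&5&1,\ 5,\ 19,\ 71,\ 265\\
(5,3)&3&1,\ 9\\
(7,5)&5&1,\ 13,\ 155\\
(1,7)&7&1,\ 17,\ 271,\ 4319
\end{array}
\]
For $m=1$, Lemma~\ref{LW} gives $J\in\{3,5,245,7,9\}$. For $m=q$ we apply it to the pair $(a,bq^2)$. The smallest solutions now have $y=1$, $3$, $31$ and $617$, respectively. Only the first is a square, and it gives $J=27$. The next solution of that equation has $y=265/5=53$, which is not a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
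\emph{Odd $d$.} By Lemmas~\ref{powers} and~\ref{dioph}, $E\in\{27,245\}$. So $d\in\{17,19,235,237\}$. Let $v=v_2$; then $v((d+1)(d+3))\leq5$. For both values of $s$, the elementary symmetric functions of the numbers $1-x_i$ are
\[
e_1=\frac{2(d+5)+M}E,\qquad e_2=\frac{(d+3)(d+5+2M)}{E(E-2)},\qquad e_3=\frac{(d+1)(d+3)M}{E(E-2)(E-4)}.
\]
If $v(M)\leq0$, then \eqref{cubic} shows that two roots are units and that the third satisfies $v(1-x_i)=v(M)$. So $v(e_3)\geq v(M)+6$, which is false. If $v(M)>0$, all three roots are units, so $v(e_j)\geq3j$. From $e_3$ we get $v(M)\geq4$. Then $e_1$ gives $4\mid d+5$, so $d\in\{19,235\}$. Now $e_3$ gives $v(M)\geq6$, and $e_2$ gives $32\mid d+5$, which is false.

\smallskip\noindent\emph{Even $d$.} By Lemma~\ref{nota} we are in case (b) of Lemma~\ref{deven}. So $s=8$, and $v_2(E)\geq5$ is odd. By Lemma~\ref{powers}, $E=2ax^2$ and $E-2=2by^2$, with $4\mid x$ and coprime divisors $a,b$ of $105$. From $ax^2-by^2=1$ we get $b\equiv7\pmod8$, so $b\in\{7,15\}$. Reduction modulo $3$, $5$ and $7$ then leaves only $a=1$. The odd coprime numbers $x+1$ and $x-1$ have product $(E-2)/2$, so each is a smooth number times a fourth power. Lemma~\ref{dioph} gives $x\in\{4,8,244\}$, that is, $E\in\{32,128,119072\}$.

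Let $E\in\{128,119072\}$ and $v=v_3$. Then $\nu:=v(E-2)$ is $2$ or $5$, and \eqref{cubic} shows that $v(x_1)<0$. Roots of equal valuation have ratio $1$ modulo $3$. If the three valuations are not all equal, it follows that $v(\sigma_j)=v(x_1\cdots x_j)$ for each $j$. Then $v(w)<0$, and $v(x_3)=v(\sigma_3/\sigma_2)=1$ is odd, which is impossible. If they are all equal, then $v(\sigma_2)>v(\sigma_3)$. This forces $w\equiv2\pmod3$ and $3v(x_1)=v(\sigma_3)=1-\nu$, which is also impossible.

Finally let $E=32$, so $d=22$ and $m_1=4$. The number $\sigma_3=(w-4)/1792$ is a square with $v_2(\sigma_3)=-6$. Hence $w-4=28a^2/b^2$ with odd coprime $a,b>0$. By Corollary~\ref{LRS},
\[
\prod_i(P_i-1)=\frac{e_3}{\sigma_3}=\frac{115(b^2-a^2)}{3a^2}
\]
is an integer, so $a=1$ and $3\nmid b$. We have $M>0$ because $e_3>0$. The inequality $N=65780\,\frac{32-w}{11-w}>N_0=296010$ therefore gives $5<w<11$. So $b=5$ and $N=65780\cdot32/7$, which is not an integer.
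\end{proof}

Theorems~\ref{five} and~\ref{seven} together prove Theorem~\ref{main}.

\section{Proof of Theorem \ref{six}}\label{ssix}

Let $s=6$, with the notation of \eqref{id6}. By Corollary~\ref{LRS}, $K$ and $\sqrt P\,L$ are integers, where $L:=P(Q-1)/\Delta$. Lemma~\ref{integral}(ii), applied to $(1-Pu^2)(1-Qu^2)$ and to $P^2u^2(1-Qu^2)/\Delta$, gives
\begin{equation}\label{eig6}
\frac{4KZ}{5\ell}\in\Z,\qquad\frac{4KZP}{5\ell\Delta}\in\Z .
\end{equation}
Part (iii), applied to the second polynomial at $Q^{-1/2}$, gives
\begin{equation}\label{I2}
\frac{KP^4\,\Xi}{2\ell\Delta^2Q}\in\Z,\qquad\Xi:=(Q+2)(d+4)-6Q(Q+4)+\frac{Z(3Q^2+24Q+8)}{5P}.
\end{equation}
All of this also holds with $P$ and $Q$ exchanged. As a check, the Leech lattice has $(d,P,Q)=(24,16,4)$, and \eqref{I1} and \eqref{I2} take the values $17920$ and $23552$.

Put
\[
j:=\frac ME,\qquad Y:=2j+5=\frac{15S-3Z}E,\qquad R:=\frac{PQK}{E^2\Delta^2}=\frac{L(L+1)}{E^2}.
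\]

\begin{lemma}\label{real6}
We have $1-3/E\leq j<5$ and $0<R<1/24$. If $E\geq540$, then $R>0.98R_0(j)$, where $R_0(j):=j^2/(25j^2-10j+25)$ is increasing on $(0,5]$.
\end{lemma}

\begin{proof}
We have $N_0<N\leq\binom{d+4}5$, the upper bound being \cite[Theorem 6.8]{DGS}. By \eqref{id6} this means $4\leq\ell<4(d+4)$, which gives the range of $j$. Put $q=j^2-\frac25j+1$. Then \eqref{id6} also gives
\begin{equation}\label{Rj}
25R=\frac{j^2E^2-5j(j-1)E-25j}{qE^2+6(j-1)E+9}.
\end{equation}
For $j\geq1$ this is less than $j^2/q\leq25/24$. For $j<1$ the numerator is less than $j^2E^2$, and the denominator is at least $qE^2-9\geq1.6j^2E^2-9>j^2E^2$. The last claim follows from \eqref{Rj}, since $5(j-1)/j<4$ and $6(j-1)/q<2$.
\end{proof}

For a prime $p$ put $a=v(P)$ and $b=v(Q)$, labelled so that $a\leq b$. Let $A$ be the product of $p^{-a}$ over the primes with $a<0$; it is a square. Let $H$ be the product of $p^{v(2\Delta)-a}$ over the primes with $v(\Delta)>a>0$. Then $\gcd(A,H)=1$, and $H$ is odd or divisible by $16$.

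\begin{lemma}\label{local6}
For $p\geq7$ the valuation $v(E)$ is even. If $v(E)\leq3$, then for any prime $p$:
\begin{enumerate}[{\rm(i)}]
\item if $p\mid A$, then $v(R)\geq v(A/5)$ and $v(Y)\geq v(3/(5A))$;
\item if $p\mid H$, then $v(R)=-2v(H)$, $v(Y)\geq v(15H^4/4)$ and $v(d+4)\geq v(H^4/4)$;
\item otherwise $v(R)\geq-v(45)$ and $v(Y)\geq-v(5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $E+Z=3S+2$ and $v(EZ)=a+b+v(15)$.

\smallskip\noindent\emph{Case 1: $a<0$.} Since $K\in\Z$, we have $b=0$. So $v(\Delta)=a$, $v(Z)=v(\ell)=a+v(3)$ and $v(E)=v(5)$. By \eqref{eig6}, $v(K)\geq v(5)$. This gives (i).

\smallskip\noindent\emph{Case 2: $a=b=0$.} Here $v(E)\leq v(15)$. By Corollary~\ref{LRS}, $v(P-1)$ and $v(Q-1)$ are at least $\delta:=v(\Delta)$. So (iii) holds if $p\nmid E$. If $p=3$ divides $E$, then $v(R)\geq-2$ and $v(M)=v(15K)\geq1$, as required. Suppose that $p=5$ divides $E$. Then $Z$ and $M$ are units and $v(d+1)>\delta$. So $\ell=3(S-2)-2(d+1)$ has $v(\ell)\geq\delta$. Now \eqref{eig6} gives $v(K)\geq2\delta+1$, and (iii) follows.

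\smallskip\noindent\emph{Case 3: $a=0<b$.} Here $v(R)=b+v(K)-2v(E)$, and we may assume $p\mid E$. If $p=2$, then $Z$ is a unit and $v(E)=b=2<v(K)$, which gives (iii). Let $p$ be odd. By \eqref{I1}, $v(K)\geq b/2$. So $P\equiv1$ and $Z\equiv5\pmod p$.

If $p\neq5$, then $v(E)=b+v(3)$, which is even for $p\geq7$. Also $\Xi\equiv4\pmod p$, so \eqref{I2} gives $v(K)\geq b$. Hence $v(R)\geq-2v(3)$ and $v(M)\geq v(E)$.

If $p=5$, then $5\mid Z$ and $v(E)\leq\min(b,3)$. So $v(R)\geq3b/2-2v(E)\geq-1$. If $v(E)=1$, then $v(j)\geq0$. Otherwise $v(d+1)=1$, and $v(j)=v(K)-v(E)\geq-1$.

\smallskip\noindent\emph{Case 4: $a>0$.} One of $E$ and $Z$ has valuation $v(2)$, and the other has valuation $a+b+v(15)-v(2)$. So $v(E)$ is even for $p\geq7$. The larger valuation is at least $4$, because $p=2$ and $a=b=2$ would give $v(\sqrt P\,L)<0$. If $v(E)\leq3$, we therefore have $v(E)=v(2)$. Then $v(Y)\geq a+v(15)-v(2)\geq0$ and $v(R)=a+b-2v(2\Delta)$.

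If $v(\Delta)=a$, then $b\geq a+2v(2)$ and (iii) holds. Otherwise $p\mid H$, $a=b$ and $v(R)=-2v(H)$. In this case $v(S)=a+v(2)$, and
\[
v(d+4-3Q)=v(3P-Z)=a+v(3),\quad v(d+2-3Q)=v(2),\quad v(\ell)=v(2Z-3S)=a+v(6).
\]
So \eqref{I1} gives $a\geq v(H^4/4)$. Finally $v(Y)\geq a+v(15)$ and $v(d+4)=v(3S-Z)\geq a$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
The first assertion is the first sentence of Lemma~\ref{local6}. Suppose now that $E$ is not divisible by the fourth power of a prime. Put $c=1$ if $H$ is odd and $c=4$ if $H$ is even. By Lemma~\ref{local6}, $R$ is a positive integer multiple of $A/(45H^2)$, and $Y$ is one of $H^4/(5cA)$. Since $R<1/24$ and $Y<15$,
\begin{equation}\label{AH}
\frac{H^4}{75c}<A<\frac{15H^2}8 .
\end{equation}

Suppose that $H>1$. By \eqref{AH}, $H\in\{3,5,7,9,11,16\}$. If $3\mid AH$, Lemma~\ref{local6} multiplies the left side of \eqref{AH} by $3$ and divides the right side by $9$. If $5\mid H$, the corresponding factors are $25$ and $5$. Neither is possible. As $A$ is a square prime to $3H$, we are left with
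\[
(H,A)\in\{(7,64),\ (11,196),\ (16,289),\ (16,361)\}.
\]
In each case $R<1/24$ forces $R=A/(45H^2)$, and $E>7^4$ by Lemma~\ref{local6}(ii). In the first case the lower bound on $Y$ gives $j>5/4$, while $R=64/2205<0.98R_0(5/4)=0.98/33$. In the other cases $j>2$, while $R<0.036<0.98R_0(2)=0.98\cdot4/105$. All four contradict Lemma~\ref{real6}.

So $H=1$ and $R=1/45$. Moreover $L$ is an integer: it is $p$-integral by Corollary~\ref{LRS} if $a=b=0$, and because $v(\Delta)=a$ and $b\geq0$ otherwise. From $45L(L+1)=E^2$ we get $E=15k$ with $(2L+1)^2-20k^2=1$. Hence $k=2$ or $k\geq36$. If $k\geq36$, then $j>0.99$ and $R>0.98R_0(0.99)>1/45$, which is false.

Thus $E=30$ and $d=24$. Equation \eqref{Rj} becomes $50j^2+45j-81=0$, so $j=9/10$. This gives $Z=32$, $\{P,Q\}=\{4,16\}$ and $N=98280$. So $X$ consists of $196560$ points of $\mathbb S^{23}$ with inner products at most $1/2$. By \cite{BS}, such a set is isometric to the set of normalized minimal vectors of the Leech lattice.
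\end{proof}

\end{document}
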